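\documentclass[a4paper,reqno,11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short construction of peaked bound states]{A short construction of peaked bound states for nonlinear Schr\"odinger equations on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Dovetta, Pistoia and Serra proved that, at large frequency, the focusing nonlinear Schr\"odinger equation on a metric graph has positive bound states concentrating at any finite set of vertices of odd degree at least $3$. We give a short, self-contained proof with no linearization and no Ljapunov--Schmidt reduction. We solve the equation away from the peaks by a contraction, continue the solution up to the vertices by a Cauchy problem, and restore the vertex conditions by the Brouwer degree. The argument treats any number of peaks at once and covers every superlinear power.
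\end{abstract}

\maketitle

\section{Introduction}

This note concerns positive solutions of the stationary nonlinear Schr\"odinger equation
\begin{equation}
\label{nlse}
\begin{cases}
-u''+\lambda u=u^{2\mu+1} & \text{on every edge of }\G,\\
\sum_{e\succ\vv}u_e'(\vv)=0 & \text{at every vertex }\vv\text{ of }\G,
\end{cases}
\end{equation}
for $\mu>0$ and large $\lambda$. The second line is the Kirchhoff condition on the outgoing derivatives at $\vv$. Solutions are sought in $H^1(\G)$, so they are continuous at the vertices.

Following \cite{CDPS}, we write $\G\in\mathbf G$ if $\G=(\V,\E)$ is a connected metric graph with
\begin{itemize}
\item at most countably many vertices and edges;
\item finite degree at each vertex (a loop counts twice);
\item edge lengths satisfying $\inf_{e\in\E}|e|>0$.
\end{itemize}
Half-lines are allowed, and no uniform bound on the degrees is required. Background on metric graphs can be found in \cite{BK}, and a survey of problem \eqref{nlse} in \cite{KNP}.

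The shape of the solutions is dictated by the soliton
\begin{equation}
\label{phi}
\phi(x):=(\mu+1)^{\frac1{2\mu}}\operatorname{sech}^{\frac1\mu}(\mu x),
\end{equation}
which solves $-\phi''+\phi=\phi^{2\mu+1}$ on $\R$. On the star graph made of $N$ half-lines, $\Psi_N=(\phi,\dots,\phi)$ solves \eqref{nlse} with $\lambda=1$, and for odd $N$ it is the only positive $H^1$ solution \cite{ACFN}. Chen, Dovetta, Pistoia and Serra \cite{CDPS} showed that rescaled copies of these solutions persist on every graph in $\mathbf G$. Our purpose is to give a simpler proof of their result, in the following form.

\begin{theorem}
\label{main}
Let $\G\in\mathbf G$ and $\mu>0$, and let $\vv_1,\dots,\vv_M$, $M\ge1$, be distinct vertices with odd degrees $N_1,\dots,N_M$. Denote by $d_i$ the distance from $\vv_i$, and let $\chi_i:\G\to[0,1]$ be any Lipschitz function equal to $1$ near $\vv_i$ and to $0$ outside the edges incident at $\vv_i$. Then there is $\lambda_0>0$ such that, for every $\lambda\ge\lambda_0$, problem \eqref{nlse} has a positive solution $u_\lambda\in H^1(\G)$ of the form
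\begin{equation}
\label{expansion}
u_\lambda=\lambda^{\frac1{2\mu}}\sum_{i=1}^M\chi_i\,\phi\big(\sqrt\lambda\,d_i\big)+\Phi_\lambda,
\end{equation}
where, as $\lambda\to+\infty$,
\begin{equation}
\label{rate}
\|\Phi_\lambda\|_\lambda:=\Big(\|\Phi_\lambda'\|_{L^2(\G)}^2+\lambda\|\Phi_\lambda\|_{L^2(\G)}^2\Big)^{\frac12}=o\Big(\lambda^{\frac14+\frac1{2\mu}}\Big).
\end{equation}
Neither $\lambda_0$ nor $u_\lambda$ depends on the choice of the $\chi_i$.
\end{theorem}

The function $\phi(\sqrt\lambda\,d_i)$ is the profile written $\Psi_{N_i}(\sqrt\lambda\,x)$ in \cite{CDPS}, and the cut-offs used there are admissible here. Thus the cases $M=1$ and $M\ge2$ contain Theorems 1.1 and 1.2 of \cite{CDPS} (we use the numbering of the arXiv version). Those theorems also assume $\mu\ge\frac12$ and $N_i\ge3$, which we do not need.

Several constructions of concentrated solutions precede \cite{CDPS}. States localized on a prescribed edge were obtained by constrained minimization in \cite{AST}, and peaks at vertices of degree $1$ of compact graphs by a Ljapunov--Schmidt reduction in \cite{DGMP}. For $\mu=1$ and finitely many edges, Berkolaiko, Marzuola and Pelinovsky \cite{BMP} built edge-localized states by matching a large solution on one edge with a small solution on the rest of the graph; see \cite{KP} for several pulses.

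To our knowledge, the proof in \cite{CDPS} is the only earlier one for vertices of odd degree at least $3$ in general graphs. Its ansatz corrects $\Psi_N$ by a small element of the $(N-1)$-dimensional kernel of the linearized operator. One then has to invert that operator uniformly on a complement of the kernel, solve for the remainder, and expand the reduced equations to second order. This expansion is the source of the restriction $\mu\ge\frac12$.

We avoid these steps by putting an exact translate $\phi(\cdot+a_j)$ on each edge issuing from a peak, and by giving up the vertex conditions at the peaks until the end. At a fixed distance from the peaks the soliton is small, and there the equation is solved by a contraction. What is left of the graph consists of finitely many intervals of fixed length, on which we solve a Cauchy problem. The vertex conditions then become a system for the shifts $a_j$. The shifts range over a cube independent of $\lambda$, so uniform convergence of this system to an explicit limit is all that the Brouwer degree requires.

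Two ideas are borrowed. The splitting into a large inner solution and a small outer one comes from \cite{BMP}. The count of sign patterns in Lemma \ref{degree} is adapted from the computation made for a cubic reduced energy in \cite[Lemma 5.1]{CDPS}. No result of these papers is used: we rely only on the contraction principle, elementary ODE theory and the basic properties of the degree \cite[Chapter 1]{D}.

\smallskip
Section \ref{sec:prel} fixes the setting. Section \ref{sec:red} reduces the problem to the choice of the shifts, and Section \ref{sec:fin} chooses them and completes the proof. Section \ref{sec:rem} contains three remarks not needed for the theorem.

\medskip
{\em Notation.} The letters $C,c$ denote positive constants independent of $\lambda$ and of the shifts. We set $f(s):=|s|^{2\mu}s$, so that $f\in C^1(\R)$.

\section{Preliminaries}
\label{sec:prel}

By \eqref{phi}, the soliton is positive and even, and
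\begin{equation}
\label{prop}
\phi'<0\ \text{ on }(0,+\infty),\qquad \phi''(0)<0,\qquad \phi+|\phi'|+|\phi''|\le Ce^{-|x|}.
\end{equation}
Hence we can fix $\tau>0$, $\delta\in(0,1)$ and $R>\tau$, depending only on $\mu$, such that
\begin{equation}
\label{const}
\phi''<0\ \text{ on }[-\tau,\tau],\qquad f'(\delta)=\frac12,\qquad \phi(R-\tau)\le\frac\delta2.
\end{equation}

Let $\G_\lambda$ be the graph $\G$ with all lengths multiplied by $\sqrt\lambda$. The substitution $u_\lambda(x)=\lambda^{\frac1{2\mu}}u(\sqrt\lambda\,x)$ turns \eqref{nlse} into
\begin{equation}
\label{ode}
-u''+u=f(u)
\end{equation}
on the edges of $\G_\lambda$, with Kirchhoff conditions. For any pair of functions related in this way,
\begin{equation}
\label{scale}
\|u_\lambda\|_\lambda=\lambda^{\frac14+\frac1{2\mu}}\|u\|_{H^1(\G_\lambda)}.
\end{equation}
Set $L:=\frac13\sqrt\lambda\,\min\{1,\inf_{e\in\E}|e|\}$ and take $\lambda$ so large that $L\ge R+1$. Every edge of $\G_\lambda$ has length at least $3L$. So the closed balls of radius $L$ around $\vv_1,\dots,\vv_M$ are disjoint, and the $i$-th one consists of $N_i$ segments, which we call \emph{arms}. We number the arms by $j=1,\dots,n$, where $n:=N_1+\dots+N_M$, listing first those at $\vv_1$, then those at $\vv_2$, and so on. Each arm is identified with $[0,L]$, with its vertex at $0$, and $u_j$ denotes the restriction of a function $u$ to the $j$-th arm.

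Let $\Omega$ be the graph, possibly disconnected, obtained from $\G_\lambda$ by deleting $[0,R)$ from every arm. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the usual scalar product and norm of $H^1(\Omega)$. Every point of $\Omega$ lies in an interval $I$ of length $1$ contained in an edge, and $w^2\le\int_I(w^2+2|ww'|)\,dx$ on $I$. Therefore
\begin{equation}
\label{sob}
\|w\|_{L^\infty(\Omega)}\le\sqrt2\,\|w\|\qquad\text{for all }w\in H^1(\Omega).
\end{equation}

Finally, fix a smooth $\eta:\R\to[0,1]$ with $\eta=1$ on $(-\infty,-1]$ and $\eta=0$ on $[0,+\infty)$. For $a$ in the cube $Q:=[-\tau,\tau]^n$, define
\[
U_a(x):=\eta(x-L)\,\phi(x+a_j)\quad\text{on the $j$-th arm},\qquad U_a:=0\quad\text{outside the arms}.
\]
This function may be discontinuous at the $\vv_i$, but its restriction to $\Omega$ is in $H^1(\Omega)$. It solves \eqref{ode} except on the portion $[L-1,L]$ of each arm. By \eqref{prop} and \eqref{const},
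\begin{equation}
\label{approx}
0\le U_a\le\frac\delta2\quad\text{on }\Omega,\qquad \big\|-U_a''+U_a-f(U_a)\big\|_{L^2(\Omega)}\le Ce^{-L}.
\end{equation}

\section{The finite-dimensional reduction}
\label{sec:red}

In this section we satisfy all the requirements except the vertex conditions at $\vv_1,\dots,\vv_M$. The functions we construct are allowed to take a different value at the origin of each arm.

\begin{proposition}
\label{reduction}
For every large $\lambda$ there are functions $u^a\ge0$, $a\in Q$, such that
\begin{itemize}
\item[(i)] $u^a$ solves \eqref{ode} on every edge of $\G_\lambda$, and at every vertex other than $\vv_1,\dots,\vv_M$ it is continuous and satisfies the Kirchhoff condition;
\item[(ii)] $\|u^a-U_a\|+\max_j\|u^a_j-\phi(\cdot+a_j)\|_{C^1([0,R])}\le Ce^{-L}$;
\item[(iii)] $u^a_j(0)$ and $(u^a_j)'(0)$ depend continuously on $a$, for every $j$.
\end{itemize}
\end{proposition}

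We first construct $u^a$ on $\Omega$, prescribing its derivative at the cut points.

\begin{lemma}
\label{outer}
For every large $\lambda$ there is a continuous map $Q\ni a\mapsto w^a\in H^1(\Omega)$ such that $w^a$ solves \eqref{ode} on every edge of $\Omega$, satisfies the Kirchhoff condition at the vertices of $\G_\lambda$ lying in $\Omega$, and
\[
0\le w^a\le\delta,\qquad \|w^a-U_a\|\le Ce^{-L},\qquad (w^a_j)'(R)=\phi'(R+a_j)\quad\text{for every }j.
\]
\end{lemma}

\begin{proof}
The function $g(s):=f(\min\{|s|,\delta\})$ is nonnegative, $\frac12$-Lipschitz, and equal to $f$ on $[0,\delta]$. By \eqref{sob} and the Riesz theorem, we can define $T_a:H^1(\Omega)\to H^1(\Omega)$ by
\begin{equation}
\label{T}
\langle T_aw,\psi\rangle=\int_\Omega g(w)\psi\,dx-\sum_{j=1}^n\phi'(R+a_j)\,\psi_j(R)\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
Then $\|T_aw-T_az\|\le\|g(w)-g(z)\|_{L^2(\Omega)}\le\frac12\|w-z\|$. So $T_a$ has a unique fixed point $w^a$, and
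\begin{equation}
\label{banach}
\|w^a-z\|\le2\|T_az-z\|\qquad\text{for all }z\in H^1(\Omega).
\end{equation}
Taking $z=w^b=T_bw^b$ gives $\|w^a-w^b\|\le2\|T_aw^b-T_bw^b\|\le C|a-b|$, which proves continuity. Next take $z=U_a$. Since $g(U_a)=f(U_a)$ on $\Omega$, an integration by parts gives
\[
\langle U_a-T_aU_a,\psi\rangle=\int_\Omega\big(-U_a''+U_a-f(U_a)\big)\psi\,dx.
\]
Hence $\|w^a-U_a\|\le Ce^{-L}$ by \eqref{approx} and \eqref{banach}. By \eqref{sob} and \eqref{approx}, this implies $w^a\le\delta$ for large $\lambda$, uniformly in $a$.

Now put $w=w^a$ and $\psi=\max\{-w^a,0\}$ in \eqref{T}. The left-hand side is $-\|\psi\|^2$. The right-hand side is nonnegative, because $g\ge0$ and $\phi'(R+a_j)<0$. Thus $w^a\ge0$, and so $g(w^a)=f(w^a)$. The identity $w^a=T_aw^a$ is then the weak form of \eqref{ode} with the stated vertex and boundary conditions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
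Set $u^a:=w^a$ on $\Omega$. On the portion $[0,R]$ of the $j$-th arm, let $u^a_j$ be the solution of \eqref{ode} with Cauchy data
\[
u^a_j(R)=w^a_j(R),\qquad (u^a_j)'(R)=\phi'(R+a_j).
\]
Solutions $y$ of \eqref{ode} are global, since they conserve the coercive quantity
\begin{equation}
\label{H}
H:=(y')^2-y^2+\frac{|y|^{2\mu+2}}{\mu+1}.
\end{equation}
Values and derivatives match at $R$, so (i) holds. As $f\in C^1$, the map sending Cauchy data at $R$ to the solution in $C^1([0,R])$ is Lipschitz on bounded sets, and it does not involve $\lambda$. By Lemma \ref{outer} and \eqref{sob}, the data above are continuous in $a$ and lie within $Ce^{-L}$ of those of the solution $\phi(\cdot+a_j)$. This proves (ii) and (iii). Finally, $\phi(\cdot+a_j)\ge\phi(R+\tau)>0$ on $[0,R]$, so $u^a_j>0$ there for large $\lambda$.
\end{proof}

\section{The finite-dimensional problem and the proof of Theorem \ref{main}}
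\label{sec:fin}

At a vertex with $N$ arms carrying the functions $y_1,\dots,y_N$, continuity and the Kirchhoff condition amount to the vanishing of the vector
\begin{equation}
\label{defect}
\Big(y_1(0)-y_N(0),\ \dots,\ y_{N-1}(0)-y_N(0),\ \sum_{j=1}^Ny_j'(0)\Big)\in\R^N.
\end{equation}
Let $F_\lambda(a)\in\R^n$ be the list of these vectors for $u^a$ at $\vv_1,\dots,\vv_M$. By Proposition \ref{reduction}, the map $F_\lambda:Q\to\R^n$ is continuous and
\begin{equation}
\label{conv}
\max_Q|F_\lambda-F|\le Ce^{-L},\qquad F:=G_{N_1}\times\dots\times G_{N_M},
\end{equation}
where $G_N:[-\tau,\tau]^N\to\R^N$ is obtained by taking $y_j=\phi(\cdot+a_j)$ in \eqref{defect}:
\[
G_N(a):=\Big(\phi(a_1)-\phi(a_N),\ \dots,\ \phi(a_{N-1})-\phi(a_N),\ \sum_{j=1}^N\phi'(a_j)\Big).
\]
The parity of the degrees enters only through the next lemma.

\begin{lemma}
\label{degree}
If $N=2k+1$, then $G_N$ vanishes only at $0$, and
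\[
\deg\big(G_N,(-\tau,\tau)^N,0\big)=(-1)^{k+1}\binom{2k}{k}\ne0.
\]
\end{lemma}

\begin{proof}
For $k=0$ this is clear, since $G_1=\phi'$ is strictly decreasing on $[-\tau,\tau]$. For $k\ge1$ and $\eps\ge0$, we solve
\[
G_N(a)=(-\eps,\dots,-\eps,0).
\]
The first $2k$ equations give $a_j=\sigma_jt$ for $j\le2k$, with $\sigma_j=\pm1$ and $t\ge|a_N|$. If $t=0$, then $a=0$ and $\eps=0$. If $t>0$, the last equation and the monotonicity of $|\phi'|$ on $[0,\tau]$ give
\[
|\sigma_1+\dots+\sigma_{2k}|=\frac{|\phi'(a_N)|}{|\phi'(t)|}\le1.
\]
The sum is an even integer, so it is zero. Hence $a_N=0$ and $\eps=\phi(0)-\phi(t)>0$.

It follows that $0$ is the only zero of $G_N$. It also follows that, for small $\eps>0$, the solutions are exactly the $\binom{2k}{k}$ points $(\sigma_1t,\dots,\sigma_{2k}t,0)$ with $\phi(t)=\phi(0)-\eps$, $0<t<\tau$, and $k$ negative signs. At each of them the Jacobian matrix is lower triangular, because $\phi'(0)=0$, and its determinant is
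\[
\phi''(0)\prod_{j=1}^{2k}\phi'(\sigma_jt)=(-1)^k\phi'(t)^{2k}\phi''(0).
\]
All these determinants have sign $(-1)^{k+1}$. The formula follows, since the degree is locally constant with respect to the target point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{degree}, $F$ vanishes only at $0$. Its degree on the interior of $Q$ is the product of the degrees of the $G_{N_i}$, hence nonzero. For every large $\lambda$, \eqref{conv} gives $|F_\lambda-F|<|F|$ on $\partial Q$, so $F_\lambda$ has the same degree and vanishes at some $a^\lambda\in Q$. Moreover $F(a^\lambda)\to0$ by \eqref{conv}, and therefore $a^\lambda\to0$.

The function $u:=u^{a^\lambda}\in H^1(\G_\lambda)$ is a nonnegative, nontrivial solution of \eqref{ode} satisfying all the vertex conditions. If $u$ vanishes at a point, its outgoing derivatives there are nonnegative and have zero sum. They are then all zero, and $u=0$ near that point by uniqueness for the Cauchy problem. So the zero set of $u$ is open and closed, and $u>0$ by connectedness. By Proposition \ref{reduction}(ii) and the bound $\|\phi(\cdot+s)-\phi\|_{H^1(\R)}\le C|s|$,
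\begin{equation}
\label{final}
\|u-U_0\|_{H^1(\G_\lambda)}\le C\big(e^{-L}+|a^\lambda|\big)\to0.
\end{equation}

It remains to change the cut-offs. Let $\widetilde\chi_i:=\chi_i(\cdot/\sqrt\lambda)$, and let $\widetilde d_i$ be the distance from $\vv_i$ in $\G_\lambda$. After rescaling, the principal term of \eqref{expansion} differs from $U_0$ by
\[
\sum_{i=1}^M\zeta_i\,\phi(\widetilde d_i),\qquad \zeta_i:=\widetilde\chi_i-\eta(\widetilde d_i-L).
\]
Here $|\zeta_i|+|\zeta_i'|\le C$, and $\zeta_i$ vanishes both where $\widetilde d_i\le c\sqrt\lambda$ and outside the finitely many edges incident at $\vv_i$. On each edge, $\widetilde d_i$ consists of at most two affine pieces of slope $\pm1$. By \eqref{prop}, this difference is therefore $O(e^{-c\sqrt\lambda})$ in $H^1(\G_\lambda)$. Together with \eqref{final} and \eqref{scale}, this proves \eqref{rate} for $u_\lambda(x):=\lambda^{\frac1{2\mu}}u(\sqrt\lambda\,x)$.
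\end{proof}

\section{Final remarks}
\label{sec:rem}

\begin{remark}[Location of the maxima]
On $\Omega$ we have $0<u\le\delta<1$, hence $u''>0$. Together with the Kirchhoff conditions, this excludes local maxima of $u$ in $\Omega$. On the other hand, $u_j\to\phi$ in $C^1([0,R])$ for every $j$. Thus every local maximum point of $u_\lambda$ lies at distance $o(\lambda^{-1/2})$ from one of the $\vv_i$.
\end{remark}

\begin{remark}[The remainder is exponentially small]
For odd $N$ one has $|G_N(a)|\ge c|a|^2$ on $[-\tau,\tau]^N$. Otherwise $G_N(a)=o(|a|^2)$ along a sequence of nonzero points, which tends to $0$ by Lemma \ref{degree}. By Taylor's formula, a limit point $b$ of $a/|a|$ would be a unit vector with $b_1^2=\dots=b_N^2$ and $b_1+\dots+b_N=0$, which is impossible. Hence \eqref{conv} gives $|a^\lambda|\le Ce^{-L/2}$, and the proof above yields $\|\Phi_\lambda\|_\lambda\le Ce^{-c\sqrt\lambda}$.
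\end{remark}

\begin{remark}[Even degree]
The parity assumption cannot simply be dropped. This follows from the first-integral computation for single-knot graphs in \cite[Section 2]{ACT}, which we repeat. Let $N$ be even, and let $\G$ consist of $N-1$ half-lines and one terminal edge attached at $\vv$. Let $u$ be a positive $H^1$ solution on $\G_\lambda$. The quantity \eqref{H} vanishes on the half-lines, so their outgoing derivatives at $\vv$ have a common modulus $s$. Since $N-1$ is odd, the Kirchhoff condition gives $|u'(\vv)|\ge s$ on the terminal edge, whence $H\ge0$ on it. At its free end $u'=0$, so $u\ge\phi(0)$ there. This is incompatible with \eqref{expansion}--\eqref{rate} for $M=1$ and $\vv_1=\vv$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACFN}
Adami R., Cacciapuoti C., Finco D., Noja D., {\em Stationary states of NLS on star graphs}, EPL {\bf 100} (2012), 10003.

\bibitem{AST}
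Adami R., Serra E., Tilli P., {\em Multiple positive bound states for the subcritical NLS equation on metric graphs}, Calc. Var. PDE {\bf 58} (2019), art. n. 5.

\bibitem{ACT}
Agostinho F., Correia S., Tavares H., {\em A comprehensive study of bound-states for the nonlinear Schr\"odinger equation on single-knot metric graphs}, arXiv:2502.14097 (2025).

\bibitem{BK}
Berkolaiko G., Kuchment P., {\em Introduction to quantum graphs}, Mathematical Surveys and Monographs 186, American Mathematical Society, Providence, RI, 2013.

\bibitem{BMP}
Berkolaiko G., Marzuola J.L., Pelinovsky D.E., {\em Edge-localized states on quantum graphs in the limit of large mass}, Ann. Inst. H. Poincar\'e (C) An. Non Lin. {\bf 38} (2021), 1295--1335.

\bibitem{CDPS}
Chen H., Dovetta S., Pistoia A., Serra E., {\em Existence and multiplicity of peaked bound states for nonlinear Schr\"odinger equations on metric graphs}, Nonlinearity {\bf 37} (2024), 075022; arXiv:2310.11315.

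\bibitem{D}
Deimling K., {\em Nonlinear functional analysis}, Springer, Berlin, 1985.

\bibitem{DGMP}
Dovetta S., Ghimenti M., Micheletti A.M., Pistoia A., {\em Peaked and low action solutions of NLS equations on graphs with terminal edges}, SIAM J. Math. Anal. {\bf 52} (2020), 2874--2894.

\bibitem{KNP}
Kairzhan A., Noja D., Pelinovsky D.E., {\em Standing waves on quantum graphs}, J. Phys. A {\bf 55} (2022), 243001.

\bibitem{KP}
Kairzhan A., Pelinovsky D.E., {\em Multi-pulse edge-localized states on quantum graphs}, Anal. Math. Phys. {\bf 11} (2021), art. n. 171.

\end{thebibliography}

\end{document}
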